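\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\bP}{\mathbf P}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\I}{\operatorname{I}}
\newcommand{\J}{\operatorname{J}}
\newcommand{\Ent}{\operatorname{H}}
\newcommand{\un}[1]{\mathbf 1_{\{#1\}}}
\newcommand{\bpsi}{\bar\psi}

\title{Large deviations at all speeds for renewal processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lefevere, Mariani and Zambotti proved a large deviations principle at speed $t$ for the empirical measure of the recurrence times of a renewal process. When the waiting time $\tau$ has a finite mean and no exponential moment, their rate functional vanishes on a segment, and the deviations along this segment were left open. We determine them for every such law, with no regularity assumption. They are governed by the subadditive hull $R$ of $-\log(x\,\bbP(\tau\ge x))$, suitably normalized. We then list all non-trivial large deviations principles of the empirical measure. Besides the one at speed $t$, which we extend to a stronger topology, there is at most one more, and it exists if and only if $R$ is regularly varying.
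\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivations}
A rate functional which vanishes on a whole interval says that the corresponding fluctuations are not exponentially rare, but it does not say how rare they are. Such flat stretches occur for the energy current in a model of heat conduction \cite{LMZ1}. Lefevere, Mariani and Zambotti \cite{LMZ} traced them back to the underlying renewal process. For an arbitrary waiting-time law, they proved a large deviations principle at speed $t$ for its empirical measure. They found that the rate has a segment of zeros exactly when the law has a finite mean and no exponential moment, and they raised the problem of the deviations at slower speeds in this case \cite[Remark 1.5]{LMZ}.

We solve this problem in the generality of \cite{LMZ}, that is, for all laws. In this generality a deviation need not come from a single long waiting time. It may take two of them, or a number which grows with $t$, and the best strategy may keep changing as $t\to+\infty$. We first describe the answer for the cumulative process.

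\subsection{A motivating example}
Let $(\tau_i)_{i\ge1}$ be i.i.d.\ with law $\psi$ on $]0,+\infty[$. We write $\psi(f)=\int f\,d\psi$, and $\tau$ for the identity map. Set
\begin{gather*}
S_n:=\tau_1+\dots+\tau_n,\qquad N_t:=\inf\{n\ge0: S_n>t\},\\
\bpsi(x):=\psi([x,+\infty[),\qquad m:=\psi(\tau),\qquad
\xi:=\sup\{c:\psi(e^{c\tau})<+\infty\}.
\end{gather*}
We call $\psi$ \emph{critical} if $m<+\infty$ and $\xi=0$. For critical $\psi$ and $x>0$, define
\begin{equation}\label{e:R}
\begin{split}
g(x)&:=1+\log\frac{m}{x\,\bpsi(x)},\\
R(x)&:=\inf\Big\{\sum_{i=1}^kg(x_i):\ k\ge1,\ x_i>0,\ \sum_{i=1}^kx_i=x\Big\}.
\end{split}
\end{equation}
By the Markov inequality $g\ge1$. Up to a constant, $g(x)$ is the cost of finding a waiting time of length at least $x$ in a number of trials of order $x$. We shall see that $R(x)\to+\infty$ and $R(x)=o(x)$.

Attach a real reward $X_i$ to each $\tau_i$, the pairs $(\tau_i,X_i)$ being i.i.d., and let $C_t:=\sum_{i=1}^{N_t-1}X_i$. We assume that
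\begin{equation}\label{e:H}
\text{for each $\eps>0$ there is $\theta>0$ with }\ \E\big(e^{\theta(|X_1|-\eps\tau_1)}\big)<+\infty .
\end{equation}
This covers every reward such that $|X_1|$ has an exponential moment, in particular the bounded rewards $F(\tau_i)$ of \cite{LMZ}.

Speeds always tend to $+\infty$, and rate functionals are lower semicontinuous. A large deviations principle is \emph{non-trivial} if its rate takes some value in $]0,+\infty[$. We say that $\varphi(t)\to1$ \emph{in logarithmic density} if $\int_1^T\un{|\varphi(t)-1|>\delta}\,dt/t=o(\log T)$ for all $\delta>0$. In rate functionals, $y^\gamma$ means $0$ at $y=0$, even if $\gamma=0$.

\begin{theorem}\label{t:cum}
Let $\psi$ be critical, assume \eqref{e:H}, and suppose that $v:=\E(X_1)/m>0$.
\begin{enumerate}
\item For every $y\in\,]0,1[$, the ratio
$-\log\bbP(C_t\le(1-y)vt)/R(yt)$
tends to $1$ in logarithmic density, and all its limit points as $t\to+\infty$ lie in $[1/2,2]$.
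\item The law of $C_t/t$ satisfies a non-trivial large deviations principle at some speed $o(t)$ if and only if $R$ is regularly varying. If the index is $\gamma$, the principle holds with speed $R(t)$, and the rate at $c$ is $(1-c/v)^\gamma$ for $c\in[0,v]$ and $+\infty$ otherwise.
\end{enumerate}
\end{theorem}

For the counting process there is a finer formula, which has no exceptional times and also covers moderate deviations and infinite means. For $n\ge2$ let $q=q_n:=\sup\{x:n\bpsi(x)\ge1\}$, and
\begin{align*}
\Phi_n(x)&:=\sup_{\lambda\ge0}\big\{\lambda x-n\log\psi(e^{\lambda(\tau\wedge q)})\big\},\\
\rho(n,t)&:=\inf\Big\{\Phi_n\Big(t-\sum_{i=1}^kx_i\Big)+\sum_{i=1}^k\log\frac{k}{n\bpsi(x_i)}:\ k\ge0,\ x_i>q\Big\}.
\end{align*}

\begin{theorem}\label{t:count}
Let $\psi$ have unbounded support. Let $n\to+\infty$, and let $t$ vary with $n$ so that $p:=\bbP(N_t\le n)=\bbP(S_n>t)$ satisfies $p\to0$ and $\log p=o(n)$. Then $-\log p\sim\rho(n,t)$.
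\end{theorem}

By Theorem~\ref{t:cum}, this applies to $n=\lfloor\kappa t\rfloor$ for every critical $\psi$ and every $\kappa\in\,]0,1/m[$.

\subsection{Empirical measures}
Let $\mc X:=\,]0,+\infty]^2$, with coordinates $(a,b)$, and let $\partial:=(+\infty,+\infty)$. The backward and forward recurrence times are $A_s:=s-S_{N_s-1}$ and $B_s:=S_{N_s}-s$. Our main object is the law $\bP_t$ of
\[
\mu_t:=\frac1t\int_0^t\delta_{(A_s,B_s)}\,ds\in\mc P(\mc X),
\]
where $\mc P(\mc X)$ is the set of Borel probability measures on $\mc X$.

Let $\mc F$ be the set of bounded Borel functions on $\mc X$ which are continuous at the single point $\partial$. The \emph{strong topology} on $\mc P(\mc X)$ is generated by the maps $\mu\mapsto\mu(f)$, $f\in\mc F$. It is finer than the weak topology. A set $\mc A\subset\mc P(\mc X)$ is \emph{measurable} if it is Borel for the weak topology. In either topology, the large deviations principle with speed $a_t$ and rate $\J$ means that for all measurable $\mc A$
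\[
-\inf_{\mc A^\circ}\J\le\varliminf_{t\to+\infty}\frac{\log\bP_t(\mc A)}{a_t}
\le\varlimsup_{t\to+\infty}\frac{\log\bP_t(\mc A)}{a_t}\le-\inf_{\overline{\mc A}}\J .
\]
A principle for which no topology is named is meant in the weak topology. From now on, the symbols $\mc A^\circ$ and $\overline{\mc A}$ refer to the strong topology.

\subsection{The rate functionals}
Let $\omega_\tau$ be the law of $(U\tau,(1-U)\tau)$, with $U$ uniform on $[0,1]$. For $\zeta\in\mc P(]0,+\infty[)$ with $\zeta(\tau)<+\infty$, put $\mu[\zeta]:=\zeta(\tau)^{-1}\int\tau\,\omega_\tau\,\zeta(d\tau)$. With $\Ent$ the relative entropy and $0\cdot\infty=0$, let
\[
\I(\mu):=\alpha\,\frac{\Ent(\zeta\,|\,\psi)}{\zeta(\tau)}+(1-\alpha)\,\xi
\qquad\text{if }\mu=\alpha\,\mu[\zeta]+(1-\alpha)\,\delta_\partial,\quad\alpha\in[0,1],
\]
and $\I(\mu):=+\infty$ for all other $\mu$. The measure $\zeta$ is called $\tilde\pi$ in \cite{LMZ}, whose main result is the following.

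\begin{theorem}[{\cite[Theorem 1.4 and Lemma 2.2]{LMZ}}]\label{t:LMZ}
For every $\psi$, the functional $\I$ is convex and has weakly compact sublevel sets, and $(\bP_t)$ satisfies a large deviations principle in the weak topology with speed $t$ and rate $\I$.
\end{theorem}

If $\psi$ is not critical, $\I$ has a single zero: it is $\mu[\psi]$ if $\xi>0$, and $\delta_\partial$ if $m=+\infty$. If $\psi$ is critical, the zeros of $\I$ form the segment
\[
\bar\mu_y:=(1-y)\,\mu[\psi]+y\,\delta_\partial,\qquad y\in[0,1].
\]
In this case, with $\inf\emptyset=+\infty$, we set
\[
y^-(\mc A):=\inf\{y:\bar\mu_y\in\overline{\mc A}\},\qquad
y^+(\mc A):=\inf\{y:\bar\mu_y\in\mc A^\circ\}.
\]
Let $r\colon[0,1]\to[0,+\infty]$ be non-decreasing and left-continuous, with $r(0)=0$. We define $\J_r(\bar\mu_y):=r(y)$, and $\J_r:=+\infty$ outside the segment. Since $y\mapsto\bar\mu_y$ is strongly continuous, $\J_r$ is good (its sublevel sets are compact) in both topologies.

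\subsection{The large deviations of the empirical measure}
Our main result is the following.

\begin{theorem}\label{t:main}\
\begin{enumerate}
\item For every $\psi$, the family $(\bP_t)$ satisfies a large deviations principle in the strong topology, with speed $t$ and good rate $\I$.
\item Let $\psi$ be critical, $\mc A$ measurable and $y\in\,]0,1]$. Then
\begin{align}
\varlimsup_{t\to+\infty}\frac{\log\bP_t(\mc A)}{R(yt)}&\le-1\qquad\text{if }y<y^-(\mc A),\label{e:upper}\\
\varliminf_{t\to+\infty}\frac{\log\bP_t(\mc A)}{R(yt)}&\ge-1\qquad\text{if }y>y^+(\mc A).\label{e:lower}
\end{align}
\item If $\psi$ is critical and $y^-(\mc A)=y^+(\mc A)=y\in\,]0,1[$, then $-\log\bP_t(\mc A)/R(yt)$ tends to $1$ in logarithmic density, and all its limit points lie in $[1/2,2]$.
\end{enumerate}
\end{theorem}

These bounds determine all the non-trivial large deviations principles of $\mu_t$.

\begin{theorem}\label{t:class}\
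\begin{enumerate}
\item Let $\psi$ be critical, $t_n\to+\infty$, $a_n\to+\infty$ and $a_n=o(t_n)$. Then $(\bP_{t_n})$ satisfies a large deviations principle with speed $a_n$ if and only if $R(yt_n)/a_n$ converges in $[0,+\infty]$ for all $y$ in a dense subset of $]0,1[$. The principle then holds in the strong topology too. Its rate is $\J_r$, where $r$ is the left-continuous version of the limit, and $r$ is subadditive.
\item If $\psi$ is critical and $R$ is regularly varying with index $\gamma$, then $\gamma\in[0,1]$, and $(\bP_t)$ satisfies a large deviations principle in the strong topology with speed $R(t)$ and rate $\J_r$, $r(y)=y^\gamma$.
\item Let $\psi$ be arbitrary, and let $(\bP_t)$ satisfy a non-trivial large deviations principle with some speed $a_t$. Then, for some $c\in\,]0,+\infty[$, either $a_t\sim ct$, or we are in the case {\rm(2)} and $a_t\sim cR(t)$.
\end{enumerate}
\end{theorem}

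\subsubsection{Some comments on sharpness}
By Lemma~\ref{l:R} below, $-\log\bP_t(\mc A)$ is of the exact order $R(t)$ whenever $y^-(\mc A)>0$ and $y^+(\mc A)<+\infty$. The next result shows that subadditivity is the only constraint on the rates in Theorem~\ref{t:class}-(1). It also shows that no other function of $(y,t)$ in place of $R(yt)$ would remove the exceptional times from Theorem~\ref{t:main}-(3). Let $\mc R$ be the set of non-decreasing, left-continuous, subadditive $r\colon[0,1]\to[0,+\infty[$ with $r(0)=0<r(1)$.

\begin{prop}\label{p:sharp}\
\begin{enumerate}
\item There is a critical $\psi$ such that, for every $r\in\mc R$, some sequence $(\bP_{t_n})$ satisfies a large deviations principle with speed $\sqrt{t_n}$ and rate $\J_r$.
\item The convergence in Theorem~\ref{t:main}-(3) holds in the ordinary sense for all $\mc A$ if and only if $R(x')\sim R(x)$ whenever $x'\sim x\to+\infty$. If this condition fails, there are measurable sets $\mc A,\mc A'$ with $y^\pm(\mc A)=y^\pm(\mc A')=1/2$ and $\log\bP_t(\mc A)\not\sim\log\bP_t(\mc A')$.
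\end{enumerate}
\end{prop}

The condition in (2) fails for the law in (1), because $\mc R$ contains functions with a jump at $1/2$.

\subsection{Relation with earlier work}
Theorem~\ref{t:LMZ} has been extended to marked and Markov renewal processes by Mariani and Zambotti \cite{MZ1,MZ2}, and Zamparo \cite{Z} has treated very general rewards. These results are at speed $t$, so they do not resolve the segment. Theorem~\ref{t:main}-(1) is a modest complement to them, which we deduce from Theorem~\ref{t:LMZ} by exponential approximation. Parts (2) and (3) do not use Theorem~\ref{t:LMZ}.

At slower speeds, Duffy and Sapozhnikov \cite{DS} proved a large deviations principle for on/off processes with Weibull sojourn times, and Horii, Lefevere and Nemoto \cite{HLN} studied the flat stretch for specific heavy-tailed laws. Since $\{N_t\le n\}=\{S_n>t\}$, the literature on heavy-tailed sums is also relevant: see \cite{Nag,DDS} for precise asymptotics and \cite{HN,Leh,BMP} for logarithmic ones. The asymptotic equivalents in these works rest on assumptions on the tail under which one big jump suffices. For such tails we claim no novelty for our estimates on $N_t$. A minimization over decompositions, as in \eqref{e:R}, appears in the work of Gantert, Prochno and Tuchel \cite{GPT} on stretched-exponential vectors, where the number of jumps is at most the dimension.

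For arbitrary laws, the closest result we know is due to Hahn and Klass \cite{HK}. They combine one truncation with an exponential bound to construct a quantity $F$ with $CF^2\le\bbP(S_n\ge t)\le2F$, and they show that both bounds can be attained. This determines the logarithm up to a factor $2$. For positive summands and subexponential probabilities, Theorem~\ref{t:count} removes that factor by accounting for any number of big jumps. The use of truncation followed by a Chernoff bound is classical \cite{Nag,HK}. Our additional step is to apply a second exponential bound to the sum of the \emph{costs} of the big jumps, rather than to the sum of their lengths.

\subsection{Regular and irregular tails}
The criterion in Theorem~\ref{t:class} can be read off the tail without solving \eqref{e:R}. Let $\ell(x):=\inf_{0<z\le x}g(z)/z$.

\begin{prop}\label{p:tail}
Let $\psi$ be critical. Then $x\ell(x)\le R(x)\le2x\ell(x)+\log8$. Moreover:
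\begin{enumerate}
\item $R$ is regularly varying with index $\gamma\in[0,1[$ if and only if $g$ is, and then $R\sim g$;
\item $R$ is regularly varying with index $1$ if and only if $\ell$ is slowly varying, and then $R(x)\sim x\ell(x)$.
\end{enumerate}
\end{prop}

Here are some examples.
\begin{itemize}
\item If $-\log\bpsi(x)\sim x^\gamma$ with $0<\gamma<1$, then $R(t)\sim t^\gamma$ and the rate is $y^\gamma$.
\item If $\bpsi(x)=x^{-p+o(1)}$ with $p>1$, then $R(t)\sim(p-1)\log t$. If $\bpsi(x)\sim1/(x\log^2x)$, then $R(t)\sim2\log\log t$. In both cases the rate is $\un{y>0}$.
\item Let $\psi$ be carried by the points $k!$, with masses proportional to $e^{-(k-1)!}$. Then $\ell(x)\sim1/k$ for $k!\le x<(k+1)!$, so the rate is linear. Here $\varlimsup g/R=+\infty$: a single long waiting time can be far more expensive than many shorter ones.
\item Let $\bpsi(x)=\exp(-\sqrt x\,(3+\sin\log x))$. Then $R(x)$ is of order $\sqrt x$, while $g$ is not regularly varying. Hence there is no non-trivial principle at any speed $o(t)$.
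\end{itemize}

\section{The function $R$}
In this section and the next two, $\psi$ is critical. We call the $x_i$ in \eqref{e:R} the \emph{pieces} of a decomposition of $x$, and $\sum g(x_i)$ its \emph{cost}. As $g\ge1$, the cost bounds the number of pieces. As $\bpsi$ is monotone,
\begin{equation}\label{e:gmon}
g(\kappa x)\le g(x)+\log(1/\kappa),\qquad0<\kappa\le1 .
\end{equation}
The function $g$ is locally bounded and lower semicontinuous on $]0,+\infty[$, and $g(0+)=+\infty$. For fixed $k$ the infimum in \eqref{e:R} is therefore lower semicontinuous in $x$, and so $R$ is a Borel function. Finally, $m<+\infty$ gives $g(x)\to+\infty$, and $\xi=0$ gives $\varliminf g(x)/x=0$, as $x\to+\infty$.

\begin{lemma}\label{l:R}
The function $R$ is subadditive, $1\le R\le g$, and
\begin{gather}
R(x)\le R(x')+\log(4x'/x),\qquad0<x\le x',\label{e:mon}\\
x\ell(x)\le R(x)\le(1+\eps)\,x\,\ell(\eps x)+\log8,\qquad0<\eps\le1 .\label{e:ell}
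\end{gather}
As $t\to+\infty$ we have $R(t)\to+\infty$, $R(t)=o(t)$ and, for fixed $y\in\,]0,1]$,
\begin{equation}\label{e:comp}
y/2-o(1)\le R(yt)/R(t)\le1+o(1).
\end{equation}
\end{lemma}

\begin{proof}
Subadditivity and the bounds $1\le R\le g$ are clear. Take a decomposition $x_1\ge\dots\ge x_k$ of $x'$, and let $j$ be the first index with $s:=x_1+\dots+x_j\ge x$. Multiplying $x_1,\dots,x_j$ by $x/s$ gives a decomposition of $x$. By \eqref{e:gmon}, the cost increases by at most $j\log(s/x)$. If $j=1$ this is at most $\log(x'/x)$. If $j\ge2$ then $x>s-x_j\ge s(1-1/j)$, so it is at most $\log4$. This proves \eqref{e:mon}.

The first inequality in \eqref{e:ell} follows from $g(x_i)\ge x_i\ell(x)$. For $z\le\eps x$ and $k=\lceil x/z\rceil$, \eqref{e:mon} gives
\[
R(x)\le R(kz)+\log8\le kg(z)+\log 8\le(1+\eps)\,x\,g(z)/z+\log8,
\]
which yields the second one. Since $\ell(x)\to0$, we get $R(t)=o(t)$.

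A decomposition of $t$ has either at least $\sqrt t$ pieces, or a piece larger than $\sqrt t$. Hence $R(t)\to+\infty$. The upper bound in \eqref{e:comp} now follows from \eqref{e:mon}. For the lower bound take $k=\lceil1/y\rceil\le2/y$, and write $R(t)\le R(kyt)+\log8\le kR(yt)+\log8$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:tail}]
The first claim is \eqref{e:ell} with $\eps=1$.

(1) A locally bounded function on $[0,+\infty[$ which is regularly varying with positive index is equivalent to its running supremum \cite[Theorem 1.5.3]{BGT}. If $g$ has index $\gamma<1$, we apply this to $x/g(x)$ and get $x\ell(x)\sim g(x)$. Hence $R\sim g$.

Conversely, let $R$ have index $\gamma<1$. Since $z\ell(z)\le R(z)\le g(z)$, we also have $\ell(x)=\inf_{z\le x}R(z)/z$, and so $x\ell(x)\sim R(x)$. Fix $\kappa\in\,]0,1[$. For large $x$ we have $\ell(\kappa x)>\ell(x)$, so by \eqref{e:gmon}
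\[
\ell(x)=\inf_{\kappa x<z\le x}\frac{g(z)}z\ge\frac{g(\kappa x)+\log\kappa}{x}.
\]
Thus $\varlimsup g(\kappa x)/R(\kappa x)\le\kappa^{-\gamma}$. Letting $\kappa\uparrow1$ gives $g\sim R$.

(2) If $\ell$ is slowly varying, \eqref{e:ell} gives $R(x)\sim x\ell(x)$. If $R$ has index $1$, then \eqref{e:ell} at the point $x/\eps$ gives $(1+\eps)x\ell(x)\ge(1-o(1))R(x)$. So again $x\ell(x)\sim R(x)$, and $\ell$ is slowly varying.
\end{proof}

\section{Upper bound}
We prove \eqref{e:upper} by reducing it to an estimate on
\[
Y_t:=(1-mN_t/t)^+\in[0,1].
\]
A family of events is \emph{negligible} if its probability is at most $e^{-ct}$ for some $c>0$ and all large $t$. Since $R(t)=o(t)$, negligible events do not affect \eqref{e:upper} or \eqref{e:lower}.

\subsection{The empirical measure is exponentially close to the segment}
Let $f\in\mc F$ with $f(\partial)=0$, and set $F(\tau):=\tau\,\omega_\tau(f)=\int_0^\tau f(s,\tau-s)\,ds$. Given $\eps>0$, choose $M$ such that $|f|\le\eps$ on $]M,+\infty]^2$. Between two renewals, $(A_s,B_s)$ spends a time at most $2M$ outside this set. Therefore
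\begin{equation}\label{e:path}
|F(\tau)|\le\eps\tau+2M\|f\|_\infty,\qquad
\Big|t\mu_t(f)-\sum_{i<N_t}F(\tau_i)\Big|\le\eps t+2M\|f\|_\infty .
\end{equation}
These two bounds hold for every $\psi$.

\begin{lemma}\label{l:close}
Assume \eqref{e:H} and let $v=\E(X_1)/m\in\R$. For all $\delta>0$ and $f\in\mc F$, the events
$\{|C_t/t-(1-Y_t)v|>\delta\}$ and $\{|\mu_t(f)-\bar\mu_{Y_t}(f)|>\delta\}$ are negligible.
\end{lemma}

\begin{proof}
Note that \eqref{e:H} and $m<+\infty$ imply $\E|X_1|<+\infty$. For $\eta>0$, the event
\[
\{mN_t/t>1+\eta\}=\{S_{\lfloor(1+\eta)t/m\rfloor}\le t\}
\]
is negligible, by the Chernoff bound for the lower tail of a sum of positive variables. As $1-Y_t=1\wedge(mN_t/t)$, it is enough for the first claim to show that
$\{|C_t-(N_t-1)\E X_1|>4\eps t,\ N_t\le n\}$ is negligible for each $\eps>0$, where $n:=\lfloor2t/m\rfloor$.

Choose $K$ with $\E(|X_1|\un{|X_1|>K})<\eps m/2$. Put $X_i':=X_i\un{|X_i|\le K}$ and $W_i:=(|X_i|-\eps\tau_i)^+\un{|X_i|>K}$. Since $S_{N_t-1}\le t$, on $\{N_t\le n\}$ we have
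\[
|C_t-(N_t-1)\E X_1|\le\max_{k\le n}\Big|\sum_{i\le k}(X_i'-\E X_i')\Big|+\sum_{i\le n}W_i+2\eps t .
\]
The maximum exceeds $\eps t$ only on a negligible event, by Hoeffding's inequality. The same holds for $\sum_{i\le n} W_i$ by the Chernoff bound, because $W_1$ has an exponential moment and $\E W_1<\eps m/2$.

For the second claim we may assume $f(\partial)=0$. By \eqref{e:path}, the rewards $X_i=F(\tau_i)$ satisfy \eqref{e:H}, and $\mu_t(f)-C_t/t\to0$ uniformly. Since $\bar\mu_y(f)=(1-y)\psi(F)/m$, the first claim applies.
\end{proof}

A finite covering argument gives the following fact.
\begin{itemize}
\item[(U)] If a strongly open set $\mc O$ contains a strongly compact set $\mc K$, there are $f_1,\dots,f_d\in\mc F$ and $\delta>0$ such that $\nu\in\mc O$ whenever $\max_j|\nu(f_j)-\mu(f_j)|\le3\delta$ for some $\mu\in\mc K$.
\end{itemize}
Let $D\subset[0,1]$ be compact, and let $\mc A$ be measurable with $\bar\mu_y\in\mc A^\circ$ for all $y\in D$. Then (U) and Lemma~\ref{l:close} show that
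\begin{equation}\label{e:transfer}
\{Y_t\in D,\ \mu_t\notin\mc A\}\quad\text{is negligible.}
\end{equation}

\subsection{The cost of long waiting times}
Any law $\psi$ satisfies $\psi(\{\bpsi\le u\})\le u$. Hence, for $\theta\in\,]0,1[$ and any Borel set $D$,
\begin{equation}\label{e:mom}
\int_D\bpsi^{-\theta}\,d\psi\le\int_0^\infty\min\big(\psi(D),s^{-1/\theta}\big)\,ds=\frac{\psi(D)^{1-\theta}}{1-\theta}.
\end{equation}

\begin{prop}\label{p:up}
For $0<y<y'\le1$, we have $\log\bbP(Y_t\ge y')\le-R(yt)+o(R(t))$.
\end{prop}

\begin{proof}
Put $n:=\lfloor(1-y')t/m\rfloor$, $\eps:=y'-y$ and
\[
L:=t/R(t).
\]
Then $L\to+\infty$, $L\le t$ and $n/L\le R(t)/m$. The event $\{Y_t\ge y'\}=\{S_n>t\}$ is contained in the union of
\[
E_1:=\Big\{\sum_{i\le n}\tau_i\un{\tau_i\le L}>nm+\eps t\Big\},\qquad
E_2:=\Big\{\sum_{i\le n}\tau_i\un{\tau_i>L}\ge yt\Big\}.
\]

Let $K:=2/\eps$. We use the Chernoff bound with parameter $K/L$, and the inequality $e^u\le1+u+e^Ku^2$ on $[0,K]$. By dominated convergence $\psi(\tau^2\un{\tau\le L})=o(L)$. Therefore
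\[
\log\bbP(E_1)\le-2R(t)+ne^KK^2L^{-2}\psi(\tau^2\un{\tau\le L})=-2R(t)+o(R(t)).
\]

On $E_2$, the numbers $z_i:=\tau_i\wedge t$ with $i\le n$ and $\tau_i>L$ have sum at least $yt$. Some of them then have a sum in $[yt,2t]$. By \eqref{e:R} and \eqref{e:mon},
\begin{equation}\label{e:costs}
\sum_{i\le n}g(z_i)\un{\tau_i>L}\ge R(yt)-\log(8/y)\qquad\text{on }E_2 .
\end{equation}
Fix $\theta\in\,]0,1[$ and let $L_j:=2^jL$. If $L_j\le z_1<L_{j+1}$, then $\tau_1\ge L_j$ and $e^{g(z_1)}\le em/(L_j\bpsi(\tau_1))$. By \eqref{e:mom}, and since $x\bpsi(x)\to0$,
\[
\E\big(e^{\theta g(z_1)}\un{\tau_1>L}\big)\le\frac{(em)^\theta}{1-\theta}\sum_{j\ge0}\frac{(L_j\bpsi(L_j))^{1-\theta}}{L_j}=o(1/L).
\]
The exponential Markov inequality applied to \eqref{e:costs} now gives
\[
\log\bbP(E_2)\le-\theta R(yt)+O(1)+n\,o(1/L)=-\theta R(yt)+o(R(t)).
\]
We conclude by letting $\theta\uparrow1$ and using \eqref{e:comp}.
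\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}-(2), upper bound]
If $y^-(\mc A)=+\infty$, then $\{\mu_t\in\mc A\}$ is negligible, by \eqref{e:transfer} applied to $\mc A^c$ and $D=[0,1]$. Otherwise choose $y'\in\,]y,y^-(\mc A)[$ and take $D=[0,y']$. This gives $\bP_t(\mc A)\le\bbP(Y_t\ge y')+e^{-ct}$, and \eqref{e:upper} follows from Proposition~\ref{p:up} and \eqref{e:comp}.
\end{proof}

\section{Lower bound}

\subsection{Realizing a decomposition}
We place the long waiting times at the end of $[0,t]$, so that it does no harm if they are longer than required. This is why the tail of $\psi$ controls even local events.

\begin{prop}\label{p:low}
For $y\in\,]0,1]$ and $\eps>0$, we have $\log\bbP(|Y_t-y|\le\eps)\ge-R(yt)-o(R(t))$.
\end{prop}

\begin{proof}
Fix $\eta>0$ with $4\eta<\eps\wedge y$. Let $t$ be large and $L=t/R(t)$. Take a decomposition of $yt$ with cost at most $R(yt)+1\le2R(t)$. It has at most $2R(t)$ pieces, so those smaller than $\eta L/2$ have total length at most $\eta t$. Call the other pieces $x_1,\dots,x_k$. Then
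\[
(y-\eta)t\le\sum_{i\le k}x_i\le t,\qquad
k\le\frac{2R(t)}{\inf_{x\ge\eta L/2}g(x)}=o(R(t)).
\]
Consider consecutive blocks of indices, starting from the index $1$, with sizes
\[
n_0:=\lfloor(1-y)t/m\rfloor,\qquad n_i:=\lfloor\eta x_i/m\rfloor\quad(1\le i\le k),\qquad n_{k+1}:=\lfloor3\eta t/m\rfloor .
\]
Let $G_0:=\{|S_{n_0}-(1-y)t|\le\eta t\}$. For $1\le i\le k$, let $G_i$ be the event that block $i$ contains a waiting time at least $x_i$. Let $G_{k+1}$ be the event that the sum over the last block exceeds $2\eta t$. These events are independent, and $\bbP(G_0)\bbP(G_{k+1})\to1$ by the law of large numbers. For $1\le i\le k$ we have $n_i\bpsi(x_i)\le1$ and $n_i\ge\eta x_i/(2m)$, so
\[
\bbP(G_i)\ge1-e^{-n_i\bpsi(x_i)}\ge\tfrac12\,n_i\bpsi(x_i)\ge\tfrac\eta4\,e^{-g(x_i)} .
\]
Hence the intersection of $G_0,\dots,G_{k+1}$ has probability at least
\[
\tfrac12(\eta/4)^ke^{-R(yt)-1}=e^{-R(yt)-o(R(t))}.
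\]
On this intersection $S_{n_0}\le t$, while the sum over all blocks exceeds $(1-y-\eta)t+(y-\eta)t+2\eta t=t$. Thus $n_0<N_t\le n_0+4\eta t/m$, and $|Y_t-y|\le4\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}-(2), lower bound]
As $y>y^+(\mc A)$, there are $y'\in\,]0,y[$ and $\eps>0$ such that $\bar\mu_z\in\mc A^\circ$ whenever $|z-y'|\le\eps$. By \eqref{e:transfer}, $\bP_t(\mc A)\ge\bbP(|Y_t-y'|\le\eps)-e^{-ct}$. Now \eqref{e:lower} follows from Proposition~\ref{p:low}, \eqref{e:mon} and \eqref{e:comp}.
\end{proof}

\subsection{Matching the two bounds}
\begin{proof}[Proof of Theorem~\ref{t:main}-(3)]
Let $\varphi(t):=-\log\bP_t(\mc A)/R(yt)$. Set $u(s):=\log R(e^s)$ and $D_h(s):=u(s+h)-u(s)$. For small $h>0$, we apply \eqref{e:upper} at $ye^{-h}$ and \eqref{e:lower} at $ye^h$. With $s=\log(yt)$, this gives
\begin{equation}\label{e:sand}
-D_h(s-h)-o(1)\le\log\varphi(t)\le D_h(s)+o(1).
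\end{equation}
By \eqref{e:mon} and subadditivity, $-o(1)\le D_h(s)\le\log2+o(1)$ for $h\le\log2$. This proves the claim on limit points.

Since $u\ge0$, and $u(s)\le s$ for large $s$, we have for large $T$
\[
\int_0^TD_h(s)\,ds\le\int_T^{T+h}u(s)\,ds\le h(T+h).
\]
As $D_h\ge-o(1)$, the set $\{s\ge0:D_h(s)>\delta\}$ has upper density at most $h/\delta$. By \eqref{e:sand}, the set $\{t:|\log\varphi(t)|>2\delta\}$ has upper logarithmic density at most $2h/\delta$. This set does not depend on $h$, so we can let $h\downarrow0$.
\end{proof}

\section{The strong topology at speed $t$}
Here $\psi$ is arbitrary.

\begin{lemma}\label{l:approx}
For $f\in\mc F$ and $\delta,K>0$, there is $h\in C_b(\mc X)$ such that
\[
\varlimsup_{t\to+\infty}\frac1t\log\bbP\big(\mu_t(|f-h|)>\delta\big)\le-K,\qquad
\sup_{\I(\mu)\le K}\mu(|f-h|)\le\delta .
\]
\end{lemma}

\begin{proof}
We may assume $f(\partial)=0$ and $|f|\le1$. Let $\eps:=\delta/3$ and $\theta:=K/\eps$. Choose $M$ with $|f|\le\eps$ on $]M,+\infty]^2$, and let $\sigma:=\int\omega_\tau\,\psi(d\tau)$. There are continuous functions $h_k$, bounded by $1$ and vanishing on $[M+1,+\infty]^2$, such that $w_k:=|f\un{a\wedge b\le M}-h_k|$ tends to $0$ in $L^1(\sigma)$.

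The functions $W_k(\tau):=\tau\,\omega_\tau(w_k)$ are bounded by $4(M+1)$ and tend to $0$ in $\psi$-probability. Hence $\psi(e^{\theta(W_k-\eps\tau)})\to\psi(e^{-\theta\eps\tau})<1$. Fix $k$ with $\psi(e^{\theta(W_k-\eps\tau)})\le1$, and drop the index $k$. We have $|f-h|\le\eps+w$ and
\[
t\mu_t(w)\le\sup_{n\ge0}\sum_{i\le n}\big(W(\tau_i)-\eps\tau_i\big)+\eps t+4(M+1).
\]
The maximal inequality for positive supermartingales gives $\bbP(\mu_t(w)>2\eps)\le e^{-Kt+4\theta(M+1)}$, which proves the first bound.

Let $\mu=\alpha\mu[\zeta]+(1-\alpha)\delta_\partial$ satisfy $\I(\mu)\le K$. The entropy inequality gives $\theta\,\zeta(W-\eps\tau)\le\Ent(\zeta\,|\,\psi)$. Hence $\mu(w)=\alpha\,\zeta(W)/\zeta(\tau)\le\eps+K/\theta=2\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}-(1)]
On $\{\I\le K\}$, each map $\mu\mapsto\mu(f)$, $f\in\mc F$, is a uniform limit of weakly continuous maps, by Lemma~\ref{l:approx}. The two topologies therefore agree on this set, and it is strongly compact.

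Let $\mc K\subset\{\I\le K\}$ be compact and contained in a strongly open set $\mc O$. Take $f_j,\delta$ from (U), and then $h_j$ from Lemma~\ref{l:approx}. The set
\[
\mc O':=\big\{\nu:\ \max_j|\nu(h_j)-\mu(h_j)|<\delta\text{ for some }\mu\in\mc K\big\}
\]
is weakly open and contains $\mc K$. If $\mu_t\in\mc O'\setminus\mc O$, then $\mu_t(|f_j-h_j|)>\delta$ for some $j$, and this has probability at most $e^{-Kt+o(t)}$.

For the upper bound, take $0<K<\inf_{\overline{\mc A}}\I$, $\mc K=\{\I\le K\}$ and $\mc O=(\overline{\mc A})^c$. Theorem~\ref{t:LMZ} applied to the complement of $\mc O'$ gives $\bP_t(\mc A)\le e^{-Kt+o(t)}$. For the lower bound, take $\mu\in\mc A^\circ$ with $\I(\mu)<K$, $\mc K=\{\mu\}$ and $\mc O=\mc A^\circ$. Theorem~\ref{t:LMZ} applied to $\mc O'$ gives $\bP_t(\mc A)\ge e^{-t\I(\mu)-o(t)}$.
\end{proof}

\section{Classification of speeds and rates}
We use repeatedly that, for a given speed, the rate is unique \cite[Lemma 4.1.4]{DZ}.

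\subsection{Slower speeds}
\begin{proof}[Proof of Theorem~\ref{t:class}-(1) and (2)]
Let $r_n(y):=R(yt_n)/a_n$. By \eqref{e:mon},
\begin{equation}\label{e:rn}
r_n(y)\le r_n(y')+o(1),\qquad0<y\le y' .
\end{equation}
Suppose that $r_n\to r_\infty$ on a dense set $D$. Then $r_\infty$ is non-decreasing. Its left-continuous version is $r(y):=\sup\{r_\infty(y'):y'\in D,\ y'<y\}$, with $r(0):=0$.

If $y^-(\mc A)=+\infty$, then $\{\mu_t\in\mc A\}$ is negligible, and the upper bound holds because $a_n=o(t_n)$. Otherwise \eqref{e:upper}, used for all $y\in D$ below $y^-(\mc A)$, gives
\[
\varlimsup_na_n^{-1}\log\bP_{t_n}(\mc A)\le-r(y^-(\mc A))=-\inf_{\overline{\mc A}}\J_r .
\]
Now let $\bar\mu_y\in\mc A^\circ$. If $y>0$, there is $y'\in D$ with $y^+(\mc A)<y'<y$, and \eqref{e:lower} gives $\varliminf_na_n^{-1}\log\bP_{t_n}(\mc A)\ge-r_\infty(y')\ge-r(y)$. If $y=0$, then $\bP_t(\mc A)\to1$ by \eqref{e:transfer}, since $Y_t\to0$ a.s. This proves the principle in the strong topology, and hence in the weak one.

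Conversely, assume a principle with rate $\J$. Every subsequence has a further subsequence along which $r_n$ converges at all rational points. By the first part, $\J=\J_r$ for the associated function $r$, which therefore does not depend on the subsequence. The limit is subadditive on the rationals, so $r$ is subadditive. By \eqref{e:rn}, along the extracted subsequence, and hence along the whole sequence,
\begin{equation}\label{e:cont}
r_n(y)\to r(y)\quad\text{at every continuity point $y\in\,]0,1[$ of $r$.}
\end{equation}
This proves (1). Statement (2) follows from (1), applied to every sequence $t_n\to+\infty$, and from \eqref{e:comp}.
\end{proof}

\subsection{Faster speeds}
\begin{lemma}\label{l:fast}
Let $\psi$ be arbitrary, $t_n\to+\infty$ and $a_n/t_n\to+\infty$. If $(\bP_{t_n})$ satisfies a large deviations principle with speed $a_n$ and rate $\J$, then $\J$ only takes the values $0$ and $+\infty$.
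\end{lemma}

\begin{proof}
Let $\mc D$ be the weak closure of the convex set $\{\I<+\infty\}$. By Theorem~\ref{t:LMZ}, each weak neighborhood of a point of $\mc D$ has probability at least $e^{-O(t)}$. Thus $\J=0$ on $\mc D$.

Let $\mu\notin\mc D$. By the Hahn--Banach theorem there is $f\in C_b(\mc X)$ with $\mu(f)>c:=\sup_{\nu\in\mc D}\nu(f)$, and we may assume $f(\partial)=0$. If $x\in\,]0,+\infty[$ is in the support of $\psi$, then $\omega_x\in\mc D$: it is the limit of $\mu[\zeta]$, where $\zeta$ is $\psi$ conditioned on a shrinking neighborhood of $x$. So \eqref{e:path} gives $\mu_t(f)\le c\,S_{N_t-1}/t+o(1)$ a.s., with a deterministic error.

If the support is bounded, $S_{N_t-1}/t\to1$ uniformly. If it is unbounded, $c\ge\lim_{x\to+\infty}\omega_x(f)=0$. In both cases $\mu_t(f)\le c+o(1)$. Some neighborhood of $\mu$ therefore has probability $0$ for large $t$, and $\J(\mu)=+\infty$.
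\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:class}-(3)]
Let $\J$ be the rate, and fix $\mu$ with $0<\J(\mu)<+\infty$. Let $c$ be a limit point of $a_t/t$. It is finite by Lemma~\ref{l:fast}. By Theorem~\ref{t:LMZ}, we have $\J=\I/c$ if $c>0$, and $\J=+\infty$ on $\{\I>0\}$ if $c=0$. In both cases $c=\I(\mu)/\J(\mu)$. Hence $a_t/t\to c$, and only the case $c=0$ remains.

In this case $\I$ must have more than one zero, since $\inf\J=0<\J(\mu)<+\infty$. So $\psi$ is critical. By (1), $\J=\J_r$. The function $r$ is monotone and subadditive and takes a value in $]0,+\infty[$, so it is positive and finite on $]0,1]$. By \eqref{e:cont}, $R(yt)/a_t\to r(y)$ at its continuity points in $]0,1[$.

Given $\kappa>0$, choose $y$ such that $y$ and $\kappa y$ are such points. Then $R(\kappa x)/R(x)\to r(\kappa y)/r(y)\in\,]0,+\infty[$. Thus $R$ is regularly varying \cite[Theorem 1.4.1]{BGT}, with some index $\gamma$, and $a_t\sim y^\gamma R(t)/r(y)$.
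\end{proof}

\subsection{Sharpness}
For critical $\psi$, let $f_0(a,b):=e^{-a-b}$ and $Y(\mu):=1-\mu(f_0)/\bar\mu_0(f_0)$. The map $Y$ is weakly continuous, and $Y(\bar\mu_y)=y$.

\begin{proof}[Proof of Proposition~\ref{p:sharp}-(1)]
Let $(r_k)$ list each element of a countable $L^1$-dense subset of $\mc R$ infinitely often. By monotonicity, every $r\in\mc R$ is the limit of a subsequence of $(r_k)$ at its continuity points in $]0,1[$. Each $r_k$ is positive on $]0,1]$.

Set $t_0:=1$ and $h:=0$ on $]0,1]$. Inductively, choose $t_k>kt_{k-1}$ so large that
\[
\sqrt{t_k}\,r_k(1/k)\ge h(t_{k-1})\vee\log t_k,\qquad t_{k-1}\sqrt{t_k}\,r_k(1)\le t_k/k,
\]
and put $h(x):=\sqrt{t_k}\,r_k\big((x/t_k)\vee(1/k)\big)$ for $x\in\,]t_{k-1},t_k]$. The function $h$ is non-decreasing and left-continuous, so $\bpsi(x):=1\wedge(e^{-h(x)}/x)$ defines a law on $[1,+\infty[$. This law is critical, because $h(x)\ge\log x$ and $h(t_k)\le t_k/k$. On $]1,+\infty[$ we have $g=h+1+\log m\ge h$.

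Fix $y\in\,]0,1[$ and let $k$ be large. Then $R(yt_k)\le g(yt_k)=\sqrt{t_k}\,r_k(y)+O(1)$. A decomposition of $yt_k$ with cost at most $R(yt_k)+1$ thus has at most $2\sqrt{t_k}\,r_k(1)$ pieces. Those not exceeding $t_{k-1}$ have total length at most $2t_k/k$. By subadditivity of $r_k$, the others cost at least $\sqrt{t_k}\,r_k(y-2/k)$. Hence
\[
r_k(y-2/k)-o(1)\le R(yt_k)/\sqrt{t_k}\le r_k(y)+o(1).
\]
We conclude by Theorem~\ref{t:class}-(1), along a subsequence with $r_k\to r$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:sharp}-(2)]
If the condition holds, then $\lim_{h\downarrow0}\varlimsup_{s\to+\infty}|D_h(s)|=0$, and \eqref{e:sand} gives ordinary convergence.

If it fails, there are $c>0$ and $x_k'\sim x_k\to+\infty$ with $R(x_k')\ge(1+3c)R(x_k)$. Put $t_k:=2x_k$. For each small $\eps>0$, Theorem~\ref{t:main}-(2) and \eqref{e:mon} give, for large $k$,
\begin{equation}\label{e:gap}
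\begin{split}
-\log\bP_{t_k}(Y>\tfrac12-\eps)&\le(1+c)R(x_k),\\
-\log\bP_{t_k}(Y>\tfrac12+\eps)&\ge(1+2c)R(x_k).
\end{split}
\end{equation}
So \eqref{e:gap} also holds for large $k$ with $\eps=\eps_k$, if $\eps_k\to0$ slowly enough. Define
\[
\mc M:=\bigcup_k\big\{\mu:\ \mu(\{a>t_k\})=0,\ |Y(\mu)-\tfrac12|\le\eps_k\big\}.
\]
Each set in this union is weakly closed. It misses the segment, since $\psi$ has unbounded support. As $\eps_k\to0$, the closure of $\mc M$ can meet the segment only at $\bar\mu_{1/2}$. Hence $\mc A:=\{Y>\frac12\}\cup\mc M$ and $\mc A':=\{Y>\frac12\}\setminus\mc M$ both have $y^\pm=\frac12$. Since $A_s\le s$, we always have $\mu_t(\{a>t\})=0$. Therefore
\[
\bP_{t_k}(\mc A)\ge\bP_{t_k}(Y>\tfrac12-\eps_k),\qquad\bP_{t_k}(\mc A')\le\bP_{t_k}(Y>\tfrac12+\eps_k),
\]
and the claim follows from \eqref{e:gap}.
\end{proof}

\section{Large deviations of $C_t/t$ and of $N_t$}

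\subsection{The cumulative process}
\begin{proof}[Proof of Theorem~\ref{t:cum}]
By Lemma~\ref{l:close}, the event $\{|C_t/t-v(1-Y(\mu_t))|>\delta\}$ is negligible for each $\delta>0$. So for each $\eps>0$ there is $c>0$ such that, for large $t$,
\[
\bP_t(Y\ge y+\eps)-e^{-ct}\le\bbP(C_t\le(1-y)vt)\le\bP_t(Y\ge y-\eps)+e^{-ct}.
\]
The probability in the middle thus satisfies the same bounds \eqref{e:upper}--\eqref{e:lower} as a set with $y^-=y^+=y$. The proof of Theorem~\ref{t:main}-(3) uses no other property of $\bP_t(\mc A)$, so (1) follows.

At any speed $o(t)$, the variables $C_t/t$ and $v(1-Y(\mu_t))$ are exponentially equivalent. By \cite[Theorems 4.2.1 and 4.2.13]{DZ}, a principle for $\mu_t$ with rate $\J_r$ gives one for $C_t/t$, with rate $r(1-c/v)$ for $c\in[0,v]$ and $+\infty$ elsewhere. With Theorem~\ref{t:class}-(2), this proves sufficiency in (2).

Conversely, suppose that $C_t/t$ satisfies a non-trivial principle with speed $a_t=o(t)$ and rate $j$. Every sequence $t_n\to+\infty$ has a subsequence along which $R(yt_n)/a_{t_n}$ converges for all rational $y\in\,]0,1[$. Along it, $\mu_t$ satisfies a principle with some rate $\J_r$. By uniqueness, $r(y)=j((1-y)v)$, and $j=+\infty$ outside $[0,v]$. So $r$ does not depend on the subsequence, and $(\bP_t)$ satisfies a non-trivial principle with speed $a_t$. By Theorem~\ref{t:class}-(3), $R$ is regularly varying.
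\end{proof}

\subsection{The counting process}
We now only assume that $\psi$ has unbounded support. Then $q=q_n\to+\infty$, and $n\psi(]q,+\infty[)\le1\le n\bpsi(q)$.

\begin{proof}[Proof of Theorem~\ref{t:count}, upper bound]
Let $B:=\{i\le n:\tau_i>q\}$. The function $\Phi_n$ is non-negative and non-decreasing. So on $\{S_n>t\}$
\[
\rho(n,t)\le\Phi_n\Big(\sum_{i\le n,\,i\notin B}\tau_i\wedge q\Big)+\sum_{i\in B}\log\frac{|B|}{n\bpsi(\tau_i)} .
\]
Fix $\theta\in\,]0,1[$ and let $W:=\sum_{i\le n}\tau_i\wedge q$. The Chernoff bound $\bbP(W\ge x)\le e^{-\Phi_n(x)}$ implies $\bbP(\Phi_n(W)>s)\le e^{-s}$. Hence $\E e^{\theta\Phi_n(W)}\le1/(1-\theta)$, and the same holds for any partial sum in place of $W$. By \eqref{e:mom},
\[
\E\Big(\Big(\frac{k}{n\bpsi(\tau_1)}\Big)^\theta\un{\tau_1>q}\Big)\le\frac{k^\theta}{n(1-\theta)} .
\]
Summing over the possible sets $B$ and using independence, we get
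\begin{equation}\label{e:cu}
p\le\frac{e^{-\theta\rho(n,t)}}{1-\theta}\Big(1+\sum_{k\ge1}\frac{k^{\theta k}}{k!\,(1-\theta)^{k}}\Big)=C_\theta\,e^{-\theta\rho(n,t)},
\end{equation}
with $C_\theta<+\infty$. Since $p\to0$ and $\theta$ is arbitrary, $\rho(n,t)\le-(1+o(1))\log p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:count}, lower bound]
Let $s:=\max(\rho(n,t)+1,-\frac12\log p)$. Then $s\to+\infty$, and $s=o(n)$ by \eqref{e:cu}. It is enough to prove $-\log p\le(1+o(1))s$. Choose $k\ge0$ and $x_1,\dots,x_k>q$ such that, with $x:=t-\sum x_i$,
\begin{equation}\label{e:choice}
\Phi_n(x)+\sum_{i\le k}\log\frac{k}{n\bpsi(x_i)}\le s .
\end{equation}
As $n\bpsi(x_i)\le1$, we have $k\log k\le s$, so $k=O(s/\log s)$. Fix $\delta\in\,]0,1[$, and set
\[
W':=\sum_{i\le n-k}\tau_i\wedge q,\qquad G:=\big\{W'>x,\ \#\{i\le n-k:\tau_i>q\}\le\delta s\big\}.
\]

\emph{Step 1: the big jumps.} For distinct indices $j_1,\dots,j_k\le n$, consider the event that $\tau_{j_i}\ge x_i$ for all $i$ and that the other $n-k$ variables satisfy the conditions in $G$. Each of these events implies $S_n>t$, and there are at least $(n/2)^k$ of them. A sample belongs to at most $(k+\delta s)^k\le k^ke^{\delta s}$ of them. Therefore
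\begin{equation}\label{e:step1}
p\ge2^{-k}e^{-\delta s}\,\bbP(G)\prod_{i\le k}\frac{n\bpsi(x_i)}{k}.
\end{equation}

\emph{Step 2: a tilt.} Let $\zeta:=\phi\,\psi$, with density $\phi:=e^{\lambda(\tau\wedge q)}/\psi(e^{\lambda(\tau\wedge q)})$. As $\lambda$ runs over $[0,+\infty[$, the entropy $\Ent(\zeta\,|\,\psi)$ varies continuously from $0$ to $-\log\bpsi(q)$. Since $s=o(n)$ and $\bpsi(q)\to0$, we can choose $\lambda>0$ with
\[
n\Ent(\zeta\,|\,\psi)=\Phi_n(x)+\delta s\le2s .
\]
Using this $\lambda$ in the supremum which defines $\Phi_n(x)$, we obtain
\begin{equation}\label{e:mean}
\lambda\big(n\,\zeta(\tau\wedge q)-x\big)\ge\delta s .
\end{equation}
Let $\chi(u):=u\log u-u+1\ge0$. Then $2s\ge n\psi(\chi(\phi))\ge n\bpsi(q)\chi(\phi(q))\ge\chi(\phi(q))$. Hence the maximum $\phi(q)\ge1$ of $\phi$ satisfies $\log\phi(q)=O(\log s)$.

By Pinsker's inequality, $\zeta-\psi\to0$ in total variation. It follows that $\zeta(\tau\wedge q)=o(q)$. Also, if $c$ is fixed with $\psi(]0,c])\ge1/2$, then $\phi(c)\ge\zeta(]0,c])\ge1/4$ for large $n$. Thus $\lambda(q-c)=\log(\phi(q)/\phi(c))=O(\log s)$. Combining these estimates,
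\begin{equation}\label{e:lost}
\lambda k\,\zeta(\tau\wedge q)=o(k\log s)=o(s).
\end{equation}

\emph{Step 3: $G$ is typical under the tilt.} Let $\mathbb Q:=\zeta^{\otimes(n-k)}$. By \eqref{e:mean} and \eqref{e:lost}, the $\mathbb Q$-mean of $\lambda(W'-x)$ is at least $\delta s-o(s)$. There is an absolute constant $C$ with $u\log^2u\le C(1+\log^+u)\chi(u)$ for all $u>0$. So the $\mathbb Q$-variance of $\lambda W'$ is at most
\[
n\,\psi(\phi\log^2\phi)\le C(1+\log\phi(q))\,2s=o(s^2).
\]
Hence $\mathbb Q(W'>x)\to1$. The entropy inequality for the function $(\log s)\un{\tau>q}$ gives
\[
n\,\zeta(]q,+\infty[)\log s\le2s+n\log(1+s/n)\le3s .
\]
By the Markov inequality, the second condition in $G$ also holds with $\mathbb Q$-probability tending to $1$. So $\mathbb Q(G)\to1$, and the entropy inequality for events gives
\[
-\log\bbP(G)\le\frac{n\Ent(\zeta\,|\,\psi)+\log2}{\mathbb Q(G)}=\Phi_n(x)+\delta s+o(s).
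\]
Together with \eqref{e:choice} and \eqref{e:step1}, this yields $-\log p\le(1+2\delta+o(1))s$. We conclude by letting $\delta\downarrow0$.
\end{proof}

\end{document}
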